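\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\lines}{\mathcal{L}}
\newcommand{\hole}{\mathrm{H}}
\newcommand{\smax}{\mathrm{A}}
\newcommand{\steiner}{\mathrm{S}}
\newcommand{\sdist}{\mathrm{d}_{\mathrm{s}}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[Exact Expurgation-Augmentation]{Exact Expurgation-Augmentation and
the Embedding of $q$-Steiner Systems in Bounded Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

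\begin{document}

\begin{abstract}
Ai, Honold and Liu enlarged lifted Gabidulin codes by exchanging some
codewords for planes that meet the special subspace in a point. We show that
such exchanges can be organized so that no line outside a given subspace is
left uncovered. The result is a $q$-analogue of the Doyen--Wilson theorem:
for large admissible $v$, a $q$-Steiner triple system of dimension $s<v$
extends to one of dimension $v$ if and only if $v\geq s+4$. For every block
dimension $k$ we prove that each $\steiner_q(2,k,s)$ extends to every
admissible dimension $v\geq s+C$, where $C$ does not depend on $s$. We also
obtain, for all large admissible $v$, systems $\steiner_q(2,k,v)$, and hence
optimal subspace codes, that can be decoded in linear time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a $v$-dimensional vector space over $\F_q$. The subspaces of $V$
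carry the metric $\sdist(X,Y)=\dim X+\dim Y-2\dim(X\cap Y)$, and codes in
this metric are used for error correction in network coding~\cite{KK}. The
constant-dimension case of the \emph{Main Problem of Subspace Coding} asks
for the largest size $\smax_q(v,d;k)$ of a set of $k$-subspaces at mutual
distance at least $d$.

We consider $d=2k-2$ with $k\geq3$; the case $k=3$ is that of plane subspace
codes. The distance condition says that no line ($2$-subspace) lies in two
codewords, so that
\begin{equation}\label{eq:packing}
\smax_q(v,2k-2;k)\leq\gauss{v}{2}\Big/\gauss{k}{2},
\end{equation}
where the brackets are Gaussian binomial coefficients. A code attaining
\eqref{eq:packing} is a \emph{$q$-Steiner system} $\steiner_q(2,k,v)$. It
can exist only if $v\equiv1$ or $k\pmod{k(k-1)}$, and such $v$ are called
\emph{admissible}.\footnote{Write $[n]=(q^n-1)/(q-1)$. Counting gives
$[k-1]\mid[v-1]$ and $[k]\mid[v][v-1]$. The second condition implies
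$[k]\mid[a][b]$ for the coprime divisors $a=\gcd(k,v)$ and $b=\gcd(k,v-1)$
of $k$. Since $[a][b]<[ab]$ for $a,b>1$, one of them equals $k$.}

Two quite different lines of work lead to good codes. The algebraic one
starts from lifted Gabidulin codes \cite{Del,Gab,SKK}, which cover exactly
the lines disjoint from a subspace $S$ of codimension $k$. The
echelon-Ferrers construction~\cite{ES} and the linkage constructions
\cite{GT,HK} add further codewords, often recursively, but leave most of the
lines meeting $S$ in a point uncovered. The expurgation-augmentation method
of Honold, Kiermaier and Kurz~\cite{HKK}, developed for arbitrary $v$ by Ai,
Honold and Liu~\cite{AHL}, recovers a part of these lines for $q=2$, $k=3$.
The resulting codes still miss \eqref{eq:packing} by a constant factor.

The other line of work uses probabilistic arguments or computer search.
Blackburn and Etzion~\cite{BE} showed that \eqref{eq:packing} is
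asymptotically sharp, and Braun et al.~\cite{BEOVW} found an
$\steiner_2(2,3,13)$. Keevash, Sah and Sawhney~\cite{KSS} then proved that
$q$-Steiner systems exist for all large admissible $v$. Their systems come
from a random process on all the lines of $V$, which supplies neither a
short description nor a fast decoder.

In classical design theory, recursion and embedding are basic tools. The
model result is the theorem of Doyen and Wilson~\cite{DW}: a Steiner triple
system on $s$ points extends to one of admissible order $v>s$ if and only if
$v\geq2s+1$. For larger blocks see~\cite{DLL}. Over $\F_q$ there are
recursive constructions of subspace designs, beginning with
Itoh's~\cite{Itoh}, and a theory of group divisible designs
\cite{BKKNW,WZW}. The nontrivial designs they produce have index
$\lambda>1$, however, and we know of no earlier embedding theorem in bounded
codimension for $\lambda=1$. Such a theorem is the subject of this paper. A
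system on $\F_q^s$ is said to \emph{extend} to dimension $v$ if its blocks
are among those of an $\steiner_q(2,k,v)$ on $\F_q^v\supset\F_q^s$.

\begin{main}
Fix a prime power $q$ and an integer $k\geq3$.
\begin{enumerate}[(i)]
\item\label{main:k} There is a constant $C=C(q,k)$ such that every
$\steiner_q(2,k,s)$, $s\geq k$, extends to every admissible dimension
$v\geq s+C$.
\item\label{main:3} Let $k=3$, and let $v$ be admissible and sufficiently
large in terms of $q$. An $\steiner_q(2,3,s)$ with $3\leq s<v$ extends to
dimension $v$ if and only if $v\geq s+4$.
\item\label{main:alg} There are systems $\steiner_q(2,k,v)$, one for each
sufficiently large admissible $v$, and a deterministic algorithm that finds
the block through a given line with $O(v)$ operations in $\F_q$. Within the
same time bound it decodes every received subspace at distance at most $k-2$
from a block.
\end{enumerate}
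\end{main}

Parts \eqref{main:k} and \eqref{main:3} rest on partitions into blocks of
all the lines not contained in a subspace $S$ (Theorems~\ref{thm:holes}
and~\ref{thm:planes}). Any code can be placed on $S$, so these partitions
give a linkage construction without loss. For instance,
\[
\smax_q(s+6,4;3)\geq\smax_q(s,4;3)
+\left(\gauss{s+6}{2}-\gauss{s}{2}\right)\Big/(q^2+q+1)
\]
for all large odd $s$.

The existence theorem of~\cite{KSS} is used only for finitely many initial
systems, and Theorem~\ref{thm:planes} does not use it at all. Our constants
are large and we have not estimated them. In particular we obtain no new
system of small dimension, and the $q$-analogue of the Fano plane remains
open; cf.~\cite{Kurz}.

The paper is organized as follows. Section~\ref{sec:prelim} collects
divisibility facts. In Section~\ref{sec:lift} we generalize the lifted
Gabidulin code: any fractional design whose denominators are powers of $q$
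lifts to a true one. The fractional designs we need are found in
Section~\ref{sec:frac}. Lifting does not cover the lines that meet the
kernel of the projection. In Section~\ref{sec:families} these lines are
covered by smaller systems, which proves \eqref{main:k} and
\eqref{main:alg}. For planes we cover them by expurgation-augmentation
instead (Section~\ref{sec:exact}). The exchanges are coordinated in
Section~\ref{sec:cont}, which proves \eqref{main:3}.

\section{Preliminaries on Line Decompositions}\label{sec:prelim}

Throughout, $q$ and $k$ are fixed, and all constants may depend on them. We
put
\[
[n]=\frac{q^n-1}{q-1},\qquad\kappa=k(k-1),\qquad R=\Z[1/q].
\]
Points, lines, planes and \emph{blocks} are subspaces of dimension $1$, $2$,
$3$ and $k$. Subspaces are \emph{disjoint} if they share no point. The graph
of a linear map $f$ is denoted by $\Gamma_f$, and the set of lines of a
space $X$ by $\lines(X)$. Sets are identified with their characteristic
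functions, and a \emph{combination of blocks} is a linear combination of
functions $\lines(B)$.

A set of lines is \emph{decomposable} if it is a disjoint union of sets
$\lines(B)$. It is \emph{fractionally decomposable} if it is a combination
of blocks with nonnegative coefficients in $R$. The \emph{size} of a
function $f\colon\lines(X)\to R$ is the sum of its values, and its
\emph{degree} at a point is the sum over the lines through that point. We
call $f$ \emph{divisible} if its size lies in $\gauss{k}{2}R$ and all its
degrees lie in $[k-1]R$. Every $R$-combination of blocks is divisible.

\begin{definition}
Let $S\subset V$ have dimension $s\geq1$ and codimension $u\geq1$. We write
$\hole(u,s)$ for the statement that $\lines(V)\setminus\lines(S)$ is
decomposable. The pair $(u,s)$ is \emph{feasible} if this set is divisible.
\end{definition}

With $v=s+u$, the degrees of this set are $[v-1]$ and $q^{s-1}[u]$. Hence
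feasibility means
\[
k-1\mid u,\qquad k-1\mid s-1,\qquad[v][v-1]\equiv[s][s-1]\pmod{[k]}.
\]
It depends only on $u$ and $s$ modulo $\kappa$. It holds if $s$ and $v$ are
admissible, and also if $\kappa\mid u$ and $k-1\mid s-1$. Clearly
\begin{equation}\label{eq:trans}
\hole(u,s)\ \text{and}\ \hole(w,s+u)\quad\Longrightarrow\quad\hole(u+w,s).
\end{equation}

We need the following case of the theorem of Keevash, Sah and Sawhney.

\begin{theorem}[\cite{KSS}]\label{thm:KSS}
For each $K\geq3$ there is an $\steiner_q(2,K,N)$ for all sufficiently large
$N\equiv1$ or $K\pmod{K(K-1)}$.
\end{theorem}

If both an $\steiner_q(2,K,N)$ with $N>K$ and an $\steiner_q(2,k,K)$ exist,
then $\hole(N-K,K)$ holds: place a copy of the second system on all blocks
but one of the first.

\begin{lemma}\label{lma:points}
Let $1\leq j<\dim U$. An $R$-valued function on the points of $U$ whose sum
lies in $[j]R$ is an $R$-combination of point sets of $j$-subspaces.
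\end{lemma}
\begin{proof}
After subtracting a multiple of one $j$-subspace we may assume that the sum
is zero. Let $P,P'$ be points of a $(j+1)$-subspace. The sum of its
hyperplanes through $P$ minus the sum of those through $P'$ is
$q^{j-1}(P-P')$.
\end{proof}

The next lemma is an integral form, away from the characteristic, of a case
of the rank theorem of Frumkin and Yakir~\cite{FY}. We include a direct
proof.

\begin{lemma}\label{lma:lattice}
If $\dim U\geq k+2$, every divisible function $f\colon\lines(U)\to R$ is an
$R$-combination of blocks.
\end{lemma}
\begin{proof}
The degrees of $f$, divided by $[k-1]$, have their sum in $[k]R$. By
Lemma~\ref{lma:points} we can subtract blocks so that all degrees become
zero.

For distinct points $P,P'$ and $X\supseteq P+P'$, let $\sigma(X)$ be the set
of lines of $X$ through $P$ minus the set of those through $P'$. This is the
sum of $\sigma(A)$ over the planes $A$ with $P+P'\subset A\subseteq X$. If
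$\dim X=k+1$, the blocks of $X$ through $P$ minus those through $P'$ add up
to $q^{k-2}\sigma(X)$. Apply Lemma~\ref{lma:points} in $U/(P+P')$ with
$j=k-1$. It shows that $\sigma(A)-\sigma(A')$ is an $R$-combination of
blocks for any two planes $A,A'\supset P+P'$. Call these functions
\emph{elementary}; their degrees are zero.

We show by induction on $\dim U\geq3$ that every $f$ with zero degrees is an
$R$-combination of elementary functions. In dimension $3$ we have $f=0$,
since the incidence matrix of a projective plane is nonsingular. Otherwise
fix a hyperplane $H$ and regard its complement as an affine space with
translation group $H$. For $W\subseteq H$ let $e_W$ be the operator of
averaging over the translations in $W$. Evaluation on characters gives
\[
1=e_H+\sum_W(e_W-e_H),
\]
where $W$ runs over the hyperplanes of $H$. Apply this to the restriction
$f'$ of $f$ to the affine lines. The function $(e_W-e_H)f'$ vanishes on
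lines whose direction is not in $W$. Within a coset of $W$ its value depends
only on the direction, and these values add up to zero. It is therefore an
$R$-combination of differences of two parallel classes of an affine plane,
that is, of functions $\sigma(A)$ with $A\cap H=P+P'$. The same holds for
$e_Hf'$. Each such $\sigma(A)$ is the affine part of an elementary function
$\sigma(A)-\sigma(A')$ with $A'\subseteq H$. Subtracting these leaves a
function supported on $\lines(H)$, and induction applies.
\end{proof}

\begin{lemma}\label{lma:round}
If a system of linear equations with coefficients in $R$ has a solution over
$R$ and a strictly positive real solution, then it has a strictly positive
solution over $R$.
\end{lemma}
\begin{proof}
The real solution space of the homogeneous system has a basis of integer
vectors, and $R$ is dense in $\mathbb{R}$.
\end{proof}

\section{The Basics of Fractional Lifting}\label{sec:lift}

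Let $\Lambda\subseteq\lines(X)$ and $\dim Y=y$. We write $\Lambda^{(y)}$ for
the set of lines of $X\oplus Y$ whose projection to $X$ belongs to
$\Lambda$. These are the graphs of the linear maps $Z\to Y$ with
$Z\in\Lambda$. The lifted Gabidulin code decomposes $\lines(B)^{(y)}$ for a
single block $B$ and $y\geq k$. To extend this to fractional decompositions
we let the blocks through $Z$ use different cosets of a subspace of
$\Hom(Z,Y)$. The idea is modelled on Wilson's passage from designs of prime
power index to group divisible designs of index one~\cite{Wil74}.

Fix a basis $z,z'$ for every line $Z$. For linear maps $\alpha,\beta$ into a
field put $(\alpha\wedge\beta)_Z=\alpha(z)\beta(z')-\alpha(z')\beta(z)$.

\begin{lemma}\label{lma:generic}
Let $X$ and $a\geq0$ be given. For all large $n$ there are $\F_q$-linear
maps $\alpha,\beta,\gamma\colon X\to\F_{q^n}$ and
$\pi\colon\F_{q^n}\to\F_q^a$ with the following properties.
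\begin{enumerate}[(i)]
\item $\alpha$ is injective, and all $(\alpha\wedge\beta)_Z$ and
$(\alpha\wedge\gamma)_Z$ are nonzero.
\item Put $\rho_Z=(\alpha\wedge\gamma)_Z/(\alpha\wedge\beta)_Z$. By a
suitable choice of $c\in\F_{q^n}$, the values $\pi(c\rho_Z)$ can be
prescribed for all lines $Z$ simultaneously.
\item The same holds for the values $\pi\bigl(c\gamma(z)/\alpha(z)\bigr)$,
where $\F_qz$ runs over the points of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let the values of $\alpha,\beta,\gamma$ on a basis of $X$, together
with further elements $h_1,\dots,h_a$, be independent indeterminates. The
polynomials $(\alpha\wedge\beta)_Z$ are irreducible and pairwise
non-proportional, and they involve the variables of $\beta$, which
$(\alpha\wedge\gamma)_Z$ does not. Comparing poles shows that the rational
functions $h_j\rho_Z$ are linearly independent over $\F_q$. So are the
functions $h_j\gamma(z)/\alpha(z)$.

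These two statements and (i) say that finitely many rational functions are
nonzero. For large $n$ they therefore survive some specialization in
$\F_{q^n}$. Put $\pi(c)=(\Tr(h_jc))_j$, with $\Tr$ the trace to $\F_q$.
Parts (ii) and (iii) follow from the nondegeneracy of the trace form.
\end{proof}

\begin{theorem}\label{thm:lift}
If $\Lambda$ is fractionally decomposable, then $\Lambda^{(y)}$ is
decomposable for all large $y$.
\end{theorem}
\begin{proof}
Write $q^a\Lambda=\sum_i\lines(B_i)$, with repetitions allowed. For each
$Z\in\Lambda$ give the $q^a$ indices $i$ with $Z\subset B_i$ distinct labels
$\lambda(i,Z)\in\F_q^a$. Take $Y=\F_{q^y}$ and the maps of
Lemma~\ref{lma:generic}. Choose $c_i$ with $\pi(c_i\rho_Z)=\lambda(i,Z)$ for
all $Z\subset B_i$. As blocks we use the graphs of
\[
(b_0\alpha+b_1\beta+c_i\gamma)|_{B_i},\qquad b_0,b_1\in Y,\quad\pi(b_1)=0.
\]
A linear map $Z\to Y$ has a unique expression $(d_0\alpha+d_1\beta)|_Z$, and
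for $\gamma|_Z$ we have $d_1=\rho_Z$. Hence the blocks with index $i$ cover,
once each, exactly those lines over $Z\subset B_i$ for which
$\pi(d_1)=\lambda(i,Z)$. Every label occurs once.
\end{proof}

The theorem will be combined with the usual method of filling in groups. Let
$F\subset X$, and let $\Pi$ be a set of subspaces that partitions the points
of $X$ outside $F$. Let $\Lambda$ consist of the lines contained neither in
$F$ nor in a member of $\Pi$. Sorting lines by their projections gives
\begin{equation}\label{eq:fill}
\lines(X\oplus Y)\setminus\lines(F\oplus Y)
=\Lambda^{(y)}\uplus\biguplus_{G\in\Pi}
\bigl(\lines(G\oplus Y)\setminus\lines(Y)\bigr).
\end{equation}

\section{Fractional Designs with a Large Hole}\label{sec:frac}

Let $u\geq2(k-1)$ be a multiple of $k-1$. Then $u\geq k+2$ unless
$(k,u)=(3,4)$. We use an ambient space of the same form as in~\cite{AHL},
\[
X=U\times F,\qquad F=\F_{q^n},\qquad U\subseteq F,\quad\dim U=u,
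\]
and identify $F$ with $\{0\}\times F$. Let $T$ be the group of maps
$(x,y)\mapsto(x,y+tx)$, $t\in F$.

Let $\mathcal{G}$ be a $T$-invariant set of subspaces of dimension at least
$k$, all disjoint from $F$. Suppose that no two of them share a line and
that at most $A$ pass through any point. Let $\Lambda$ be the set of lines
contained neither in $F$ nor in a member of $\mathcal{G}$. A block is
\emph{permitted} if all its lines belong to $\Lambda$.

\begin{theorem}\label{thm:frac}
Suppose that $\Lambda$ is divisible.
\begin{enumerate}[(i)]
\item If $n$ is large in terms of $A$, then $\Lambda$ is an $R$-combination
of permitted blocks.
\item If $n$ is large in terms of $A$ and $u$, then $\Lambda$ is
fractionally decomposable.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Reduction modulo $T$.} The $q^{n-1}$ lines that meet $F$ in a given
point $P$ and project to a given point $z$ of $U$ form one $T$-orbit. The
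graphs of maps $g\colon Z\to F$ over a line $Z=\langle z,z'\rangle$ of $U$
form $q^n$ orbits of size $q^n$, distinguished by the value
\[
\omega_Z(g)=zg(z')-z'g(z).
\]
Each of these orbits covers every point over $Z$ once. Hence the number
$a_Z$ of values whose orbit is not in $\Lambda$ is at most $A$. Call these
values \emph{forbidden} and the others permitted.

A permitted block either has \emph{type} $B$, being a graph $\Gamma_f$ over
a block $B\subseteq U$, or has type $(P,D)$, being $\Gamma_g+P$ with $P$ a
point of $F$ and $g$ defined on a $(k-1)$-subspace $D\subset U$. In the
second case it has $q^2$ lines over each line $Z\subseteq D$, with values
$\omega_Z(g)+PZ$. It suffices to find weights on the permitted blocks such
that
\begin{enumerate}[(a)]
\item for all $P$ and $z$, the blocks of the types $(P,D)$ with $z\subset D$
have total weight $1/q$;
\item every permitted pair $(Z,\omega)$ has \emph{load} $1$, the load being
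the weighted number of lines of blocks in that orbit.
\end{enumerate}
Indeed, the sum of all $T$-translates of such a weighting represents
$\Lambda$.

Let $b_B$ and $c_{P,D}/q$ be the total weights of the types. Suppose that
\begin{equation}\label{eq:base}
\sum_{D\supset z}c_{P,D}=1,\qquad
\sum_{B\supset Z}b_B+q\sum_P\sum_{D\supseteq Z}c_{P,D}=q^n-a_Z
\end{equation}
for all $P$, $z$ and $Z$. Then (a) holds, and the error
$\varepsilon=1-\text{load}$ is \emph{balanced}: for each $Z$ its sum over
the permitted values is zero.

For distinct lines $Z$ in a subspace $B\subseteq U$, the $F$-linear forms
$\omega_Z$ on $\Hom(B,F)$ are non-proportional. Indeed, $\omega_Z$ vanishes
on a nonzero $\F_q$-valued map exactly when that map vanishes on $Z$. So for
uniformly random $f$, the values $\omega_Z(f)$ are \emph{uniform and
pairwise independent}. In particular all but a fraction $O(q^{-n})$ of the
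blocks of each type are permitted.

\emph{Solving \eqref{eq:base} over $R$.} For each $P$ choose a spread of $U$
by $(k-1)$-subspaces and let $c_{P,\cdot}$ be its characteristic function.
Put weight $1/q$ on one permitted block of each type so selected, and
subtract all $T$-translates of this weighting from $\Lambda$. The result is
divisible and is supported on lines disjoint from $F$. Its projection to
$U$, obtained by summing over fibres, is again divisible. Thus
\[
r(Z)=q^n-a_Z-q\sum_P\sum_{D\supseteq Z}c_{P,D}
\]
is a divisible function. For $u\geq k+2$, Lemma~\ref{lma:lattice} now
supplies the $b_B$.

For $(k,u)=(3,4)$ we choose the spreads more carefully. As
$[3]\mid\gauss{4}{2}$, the size of $\Lambda$ is congruent to $q^{n-1}[n][4]$
modulo $[3]$. Hence $[3]\mid[n]$. The lines of $\PG(3,q)$ can be partitioned
into $[3]$ spreads \cite{Beu,Den}, and we use each of them for $[n]/[3]$
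points $P$. The members of $\mathcal{G}$ project onto planes or onto $U$.
Therefore $r$ is an $R$-combination of planes plus a constant $\mu\in R$.
The degree condition gives $\mu\in(q+1)R$, and the sum of all planes of $U$
is the constant $q+1$. So the $b_B$ exist in this case too.

\emph{Proof of (i).} Put the weight of each type on one permitted block. It
remains to realize every balanced $R$-valued function as the load of an
$R$-combination of permitted blocks of types $B$.

Fix $Z$ and a block $B\supset Z$ of $U$, and write $\mathbf{e}_\omega$ for
the unit load at $(Z,\omega)$. Suppose that $d\neq0$ and that all values in
$\omega+\F_qd$ are permitted. For each line $Z'\neq Z$ of $B$ choose
$f_{Z'}$ with $\omega_{Z'}(f_{Z'})=0$ and $\omega_Z(f_{Z'})=d$. Let $N$ be
the $\F_q$-span of these maps. By pairwise independence there is an $f$ with
$\omega_Z(f)=\omega$ such that all maps in $f+N$ have permitted graphs. Let
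$E_{Z'}$ denote averaging over the translations by $\F_qf_{Z'}$, and apply
$\prod_{Z'\neq Z}(1-E_{Z'})$ to the unit weight at $f$. The resulting load
is zero over each $Z'\neq Z$, and over $Z$ it is
\[
\mathbf{e}_\omega-\frac1q\sum_{\lambda\in\F_q}\mathbf{e}_{\omega+\lambda d}.
\]
Doing the same for $\omega+d$ and subtracting, we obtain
$\mathbf{e}_\omega-\mathbf{e}_{\omega+d}$. Any two permitted values are
joined to some third value by affine lines avoiding the forbidden values. So
we obtain all differences $\mathbf{e}_\omega-\mathbf{e}_{\omega'}$. None of
the conditions on $n$ involved $u$, and (i) is proved.

\emph{Proof of (ii).} By (i) and Lemma~\ref{lma:round} it suffices to find
strictly positive real weights. Implied constants may now depend on $u$.
Take $c_{P,D}=\gauss{u-1}{k-2}^{-1}$. Then
\[
q\sum_P\sum_{D\supseteq Z}c_{P,D}=\frac{q[n][k-2]}{[u-1]}=\theta q^n,
\qquad\text{where }\theta<2q^{1-k}\leq\tfrac12 .
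\]
The function $a$ is a real combination of blocks of $U$. This follows from
Lemma~\ref{lma:lattice}, or for $u=4$ from its description above. The
coefficients can be taken $O(1)$, as there are only boundedly many
possibilities for $a$. So \eqref{eq:base} has a solution with
\[
b_B=(1-\theta)q^n\gauss{u-2}{k-2}^{-1}+O(1).
\]

Spread the weight of each type evenly over its permitted blocks, and fix a
permitted pair $(Z,\omega)$. By pairwise independence, a type $B\supset Z$
contributes $b_Bq^{-n}(1+O(q^{-n}))$ to its load. A type $(P,D)$ with
$D\supseteq Z$ contributes $qc_{P,D}q^{-n}(1+O(q^{-n}))$, unless
$\omega+PZ$ contains a forbidden value. That happens for at most $A(q+1)$
points $P$, and then the contribution is zero. The error therefore satisfies
$\|\varepsilon\|=O(q^{-n})$ in the maximum norm.

To correct a balanced error $\varepsilon$, fix a block $B\supset Z$ for each
line $Z$ of $U$. Add to each permitted $\Gamma_f$ of type $B$ the weight
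\[
q^{n-kn}\bigl(\varepsilon(Z,\omega_Z(f))-\bar\varepsilon_Z\bigr),
\]
where $\bar\varepsilon_Z$ is chosen so that these additions sum to zero.
Since $\varepsilon$ is balanced, $\bar\varepsilon_Z=O(q^{-n}\|\varepsilon\|)$.
By pairwise independence the load at $(Z,\omega)$ increases by
$\varepsilon(Z,\omega)+O(q^{-n}\|\varepsilon\|)$, and loads over other lines
change by $O(q^{-n}\|\varepsilon\|)$. When this has been done for all $Z$,
the error is still balanced and its norm has been at least halved. Iteration
removes it entirely. The weight of a block of type $B$ was initially of
order $q^{n-kn}$ and changes by $O(q^{-kn})$ in total, so it stays positive.
The other weights do not change.
\end{proof}

\section{Infinite Families of Nested Steiner Systems}\label{sec:families}

Call an integer $w\geq2(k-1)$ \emph{good} if $\hole(w,y)$ holds for
infinitely many $y$. The first lemma enlarges a hole while keeping its
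codimension fixed.

\begin{lemma}\label{lma:step}
Let $w\geq2(k-1)$ and $k-1\mid w\mid u$. There are numbers $n_1$ and
$y_1(n)$ such that, for $n\geq n_1$ and $y\geq y_1(n)$,
\[
\hole(w,y)\ \text{and}\ (u,n+y)\text{ feasible}
\quad\Longrightarrow\quad\hole(u,n+y).
\]
If $w=u$, the new decomposition contains the given one, placed on a subspace
that meets the new hole in the old hole.
\end{lemma}
\begin{proof}
In the setting of Section~\ref{sec:frac}, let $\mathcal{G}=\Pi$ consist of
the $T$-translates of a spread of $U\times\{0\}$ by $w$-subspaces. Here
$A=1$. By the hypotheses and \eqref{eq:fill}, $\Lambda^{(y)}$ is divisible.
Its size is $q^{2y}$ times that of $\Lambda$, and its degrees outside $Y$
are $q^y$ times those of $\Lambda$. So $\Lambda$ is divisible. By
Theorems~\ref{thm:frac}(ii) and~\ref{thm:lift}, $\Lambda^{(y)}$ is
decomposable if $n$ is large and $y$ is large in terms of $n$. Place the
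given decomposition on each of the other terms of \eqref{eq:fill}.
\end{proof}

\begin{corollary}\label{cor:good}
If $w$ is good and $w\mid u$, then $\hole(u,s)$ holds for all large $s$ such
that $(u,s)$ is feasible.
\end{corollary}
\begin{proof}
First apply the lemma with $u=w$, repeatedly, using two large consecutive
multiples of $\kappa$ as values of $n$. Starting from one large $y$ with
$\hole(w,y)$, we obtain $\hole(w,y')$ for all large
$y'\equiv y\pmod\kappa$. Now apply it with the given $u$ and the
$n\in[n_1,n_1+\kappa)$ that satisfies $s-n\equiv y\pmod\kappa$.
\end{proof}

Theorem~\ref{thm:KSS} gives holes that are small compared with their
codimension, whereas Lemma~\ref{lma:step} needs the opposite. To bridge the
gap we use field reduction, as in~\cite{Itoh}. It makes the required size of
$y$ independent of the codimension. Let $\Lambda(u,m)$ be the set of those
$\F_q$-lines of $\F_{q^u}^m$ whose span over $\F_{q^u}$ has dimension two.

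\begin{lemma}\label{lma:start}
There is a good multiple $u$ of $\kappa$ such that $\Lambda(u,2)^{(y)}$ is
decomposable for all large $y$.
\end{lemma}
\begin{proof}
Let $l$ be a large multiple of $\kappa$. The set $\Lambda(l,2)$ has the form
considered in Section~\ref{sec:frac}, with $U=F=\F_{q^l}$ and $A=1$. Its
degrees are $q^{l-1}[l]$ and its size is $q^{l-1}[l][2l]/(q+1)$, so it is
divisible. By Theorem~\ref{thm:frac}(i) it is an $R$-combination of
permitted blocks. The group $\GL(2,q^l)$ is transitive on $\Lambda(l,2)$, so
this set is also a positive multiple of the sum of all permitted blocks. By
Lemma~\ref{lma:round} and Theorem~\ref{thm:lift}, there is a $y_0$ such that
$\Lambda(l,2)^{(y)}$ is decomposable for all $y\geq y_0$.

Now let $l\mid u$ and $m\geq2$. Each line of $\Lambda(u,m)$ spans a
$2$-dimensional $\F_{q^l}$-space, and the lines with the same span form a
copy of $\Lambda(l,2)$ inside $\Lambda(u,m)$. Such a copy is either
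contained in $\Lambda(u,m-1)$ or disjoint from it. Hence
\begin{equation}\label{eq:reduction}
\bigl(\Lambda(u,m)\setminus\Lambda(u,m-1)\bigr)^{(y)}
\quad\text{is decomposable for all }y\geq y_0.
\end{equation}

By Theorem~\ref{thm:KSS} we can choose first $K\geq y_0$ such that an
$\steiner_q(2,k,K)$ exists, and then a large multiple $u$ of $lK(K-1)$ such
that an $\steiner_q(2,K,u+K)$ exists. Thus $\hole(u,K)$ holds. Apply
\eqref{eq:fill} with $X=\F_{q^u}^m$, $F=\F_{q^u}^{m-1}$ and $y=K$, taking
for $\Pi$ the $1$-dimensional $\F_{q^u}$-subspaces outside $F$. With
\eqref{eq:reduction} this gives $\hole(u,K+(m-1)u)$ for all $m$. The last
assertion is the case $m=2$ of \eqref{eq:reduction}.
\end{proof}

\begin{theorem}\label{thm:holes}
There is a constant $C_0$ such that $\hole(d,s)$ holds for every feasible
pair with $d,s\geq C_0$.
\end{theorem}
\begin{proof}
Take $u$ from Lemma~\ref{lma:start}. By Corollary~\ref{cor:good},
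$\hole(u,y)$ holds for all $y\geq y_2$ with $k-1\mid y-1$, for some $y_2$.
Take $n_1$ from Lemma~\ref{lma:step} for $w=u$. We may assume that
$k-1\mid n_1$ and that $y_2\geq y_1(n)$ for $n_1\leq n<2n_1$. We claim that
\begin{equation}\label{eq:swap}
\hole(w,y)\ \Longrightarrow\ \hole(w,y+u)
\qquad\text{for }w\geq n_1,\ y\geq y_2.
\end{equation}
Indeed, $\hole(w,y)$ forces $k-1$ to divide $w$ and $y-1$. Write $w$ as a
sum of multiples of $k-1$ from $[n_1,2n_1)$. Starting from $\hole(u,y)$,
apply Lemma~\ref{lma:step} once for each summand. We obtain subspaces
$S,V_0\subset V$ of codimensions $u$ and $w$, meeting in a $y$-subspace $Y$,
and a decomposition of $\lines(V)\setminus\lines(S)$ that contains one of
$\lines(V_0)\setminus\lines(Y)$. Remove the latter, and insert a
decomposition of $\lines(S)\setminus\lines(Y)$. The result decomposes
$\lines(V)\setminus\lines(V_0)$, which proves \eqref{eq:swap}.

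Choose a large $K\equiv k\pmod u$ and then a large
$N\equiv1\pmod{uK(K-1)}$. With $w=N-K$, Theorem~\ref{thm:KSS} gives
$\hole(w,K)$. By \eqref{eq:swap}, $w$ is good. Since $w\equiv1-k\pmod u$, we
have $\gcd(w,u)=k-1$.

Let $(d,s)$ be feasible with $d\geq uw$. Write $d=jw+iu$ with
$1\leq j\leq u$ and $i\geq0$. Then $(jw,s)$ is feasible. There are only
finitely many $j$, so Corollary~\ref{cor:good} gives $\hole(jw,s)$ for all
$s$ above a constant. Now use \eqref{eq:trans} $i$ times with codimension
$u$.
\end{proof}

\begin{proof}[Proof of Part~\eqref{main:k} of the Main Theorem]
For $s\geq C_0$, place the given system in the hole provided by
Theorem~\ref{thm:holes}. For each of the finitely many $s$ with
$k\leq s<C_0$, fix an $\steiner_q(2,s,N)$ with $N\geq C_0$. Placing copies
of the given system on its blocks extends that system to dimension $N$, and
the first case applies.
\end{proof}

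\begin{proof}[Proof of Part~\eqref{main:alg} of the Main Theorem]
Take $u$ from Lemma~\ref{lma:start} and put $E=\F_{q^u}$. For every large
admissible $y$, the three sets
\[
\lines(Y),\qquad\lines(E\oplus Y)\setminus\lines(Y),\qquad
\Lambda(u,2)^{(y)}
\]
have decompositions $\mathcal{D}_0$, $\mathcal{D}_1$, $\mathcal{D}_2$, by
Theorem~\ref{thm:KSS}, Corollary~\ref{cor:good} and Lemma~\ref{lma:start}.
Thus $\mathcal{D}_j$ covers exactly those lines of $E^j\oplus Y$ whose
projection spans $E^j$. Fix one such $y$ in each admissible residue class
modulo $u$, and store these finitely many tables.

For large admissible $v$ write $V=E^m\oplus Y$ with the appropriate $y$.
Every $j\times m$ matrix $M$ over $E$ of rank $j\in\{0,1,2\}$ in reduced row
echelon form gives an embedding $E^j\oplus Y\to V$, $(x,\eta)\mapsto(xM,\eta)$.
The images of the blocks of $\mathcal{D}_j$ under all these embeddings form
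an $\steiner_q(2,k,v)$, since the projection of each line of $V$ spans the
row space of exactly one $M$. The codewords are indexed bijectively by the
pairs consisting of $M$ and an entry of $\mathcal{D}_j$.

Given a basis of a line, reduce its two projections over $E$ to obtain $M$.
Read off the coordinates of the line from the pivot columns, look up its
block in $\mathcal{D}_j$, and map the block back. This takes $O(v)$
operations. Finally, suppose that a subspace $W$, given by a basis,
satisfies $\sdist(W,B)\leq k-2$ for a block $B$. Then $\dim W\leq2k-2$ and
$\dim(W\cap B)\geq2$. So $B$ is found by testing the blocks through the
boundedly many lines of $W$.
\end{proof}

\section{Exact Expurgation-Augmentation}\label{sec:exact}

From now on $k=3$. The basic exchange is the standard rearrangement of
\cite{HKK} and \cite[Section~3]{AHL}. It replaces $q^3$ planes of a lifted
rank-metric code by $q^3+q^2+q$ planes meeting the special subspace in a
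point. In~\cite{AHL} the exchanges are rotated by the whole multiplicative
group of a field, and some new planes collide. We rotate only by a subgroup
of index $m$, as in Wilson's cyclotomic constructions~\cite{Wil72}. This
avoids all collisions and lets us prescribe which additional lines are
covered.

Put $m=((q+1)[3])^2$, so that $m>q^6$ and $\gcd(m,q)=1$. Fix a set of $m$
\emph{colours}. A \emph{coloured plane} is a plane whose lines have been
given distinct colours. At each of its points it \emph{shows} the $q+1$
colours of its lines through that point.

Let $Y=\F_{q^y}$ with $m\mid[y]$; there are infinitely many such $y$. The
subgroup $\Omega$ of index $m$ in $Y^\times$ contains $\F_q^\times$. We
identify the colours with the cosets of $\Omega$, so that each point of $Y$
has a colour. We use the following standard consequence of Weil's bound
\cite[Theorem~5.41]{LN}. For fixed $m$ and $N$, distinct
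$b_1,\dots,b_N\in Y$ and arbitrary cosets $\Omega_1,\dots,\Omega_N$,
\begin{equation}\label{eq:weil}
\#\{x\in Y;\ x+b_i\in\Omega_i\text{ for all }i\}=m^{-N}q^y+O(q^{y/2}).
\end{equation}

\begin{theorem}\label{thm:trade}
Let $G$ be a coloured plane and let $y$ be large with $m\mid[y]$. There is a
plane subspace code in $G\oplus Y$ that covers exactly the following lines:
\begin{enumerate}[(a)]
\item all lines disjoint from $Y$;
\item all lines that meet $Y$ in a point $P$ and project to a point of $G$
at which the colour of $P$ is shown.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The initial code.} The points of $\bigwedge^2G$ correspond to the
lines of $G$. Choose the images of a basis of $\bigwedge^2G$ in $Y$ one
after the other, using \eqref{eq:weil}. We obtain an alternating
$\F_q$-bilinear map $\delta\colon G\times G\to Y$ such that, for every line
$Z=\langle z,z'\rangle$, the space $\delta(Z)=\F_q\delta(z,z')$ is a point
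of the same colour as $Z$. Let $\mathcal{M}$ consist of all $f\in\Hom(G,Y)$
with
\[
\delta(e_2,e_3)f(e_1)+\delta(e_3,e_1)f(e_2)+\delta(e_1,e_2)f(e_3)=0,
\]
where $e_1,e_2,e_3$ is a basis of $G$. The left side is alternating, so the
choice of basis does not matter. Thus $\mathcal{M}$ is a $2$-dimensional
$Y$-space, and restriction $\mathcal{M}\to\Hom(Z,Y)$ is bijective for every
line $Z$. The graphs of the maps in $\mathcal{M}$ therefore cover each line
in (a) once. Moreover $\mathcal{M}$ contains the $3$-dimensional
$\F_q$-space $\mathcal{T}=\{\delta(w,\cdot);\ w\in G\}$.

\emph{One exchange.} Let $f\in\mathcal{M}$ and $r\in Y^\times$. For a line
$Z$ put $P=r\delta(Z)$. Then
$\{r\delta(w,\cdot)|_Z;\ w\in Z\}=\Hom(Z,P)$. So the restrictions to $Z$ of
the maps in $f+r\mathcal{T}$ form $q$ cosets $g+\Hom(Z,P)$. The graphs in
such a coset are the lines of the plane $\Gamma_g+P$ that miss $P$. Replace
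the $q^3$ planes belonging to $f+r\mathcal{T}$ by these new planes, $q$ for
each $Z$. The same lines disjoint from $Y$ are covered as before.

For $0\neq z\in G$ let $D_z=\{\delta(w,z);\ w\in G\}$, a line of $Y$. The
new planes belonging to $Z\ni z$ also cover, once each, the $q$ lines
joining $r\delta(Z)$ to the vectors $(z,\eta)$ with
\begin{equation}\label{eq:coset}
\eta\in f(z)+rD_z.
\end{equation}
They cover no other lines meeting $Y$.

\emph{A parallel class of exchanges.} We construct $0\neq f_0\in\mathcal{M}$
and an $\F_q$-subspace $\mathcal{N}\subset Yf_0$ such that
\begin{equation}\label{eq:parallel}
\mathcal{N}\to Y/D_z,\quad f\mapsto f(z)+D_z,
\quad\text{is bijective for all }z\neq0.
\end{equation}
Let $z$ run over representatives of the points of $G$. The evaluations
$f\mapsto f(z)$ are pairwise non-proportional $Y$-linear forms on
$\mathcal{M}$. Choose a $Y$-basis $f_1,f_2$ of $\mathcal{M}$ with all
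$f_2(z)\neq0$. The rational functions $1/(f_1(z)+\xi f_2(z))$ of $\xi$ have
distinct poles, so they are linearly independent over $Y$. Hence each of the
boundedly many equations
\[
\sum_z\frac{d_z}{f_1(z)+\xi f_2(z)}=0,\qquad d_z\in D_z\text{ not all zero},
\]
has at most $[3]$ solutions. Choose $\xi\in Y$ avoiding these solutions and
the poles, and put $f_0=f_1+\xi f_2$. The sum of the lines $D_z/f_0(z)$ is
then direct. So some $\F_q$-linear map $\mu\colon Y\to\F_q^2$ is bijective
on each of them, and $\mathcal{N}=(\ker\mu)f_0$ satisfies
\eqref{eq:parallel}.

\emph{All exchanges together.} Let $r$ run over a set of $[y]/m$
representatives of $\Omega/\F_q^\times$. Choose maps $f^{(r)}\in\mathcal{M}$
successively so that the sets
\[
f^{(r)}+r\mathcal{T}+Yf_0
\]
are pairwise disjoint. This is possible: $\mathcal{M}/Yf_0$ has $q^y$
elements, each earlier choice excludes at most $q^6$ of them, and
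$q^6[y]/m<q^y$. Perform the exchange on every coset $f+r\mathcal{T}$ with
$f\in f^{(r)}+r\mathcal{N}$. These cosets are pairwise disjoint; for equal
$r$ this follows from \eqref{eq:parallel}.

By \eqref{eq:coset} and \eqref{eq:parallel}, the exchanges with a fixed $r$
cover, once each, all lines through $r\delta(Z)$ that project to a point of
$Z$, for every $Z$. As $r$ varies, $r\delta(Z)$ runs once through the points
with the colour of $Z$. The lines of $G$ have distinct colours, so each line
in (b) is covered exactly once.
\end{proof}

\section{Continuation: The Sharp Bound for Planes}\label{sec:cont}

It remains to find coloured planes that together show every colour exactly
once at every point. We first solve a multiple version of this problem.

\begin{lemma}\label{lma:colour}
Let $\dim U\in\{4,6\}$. There are an integer $a$ and a finite list of
coloured planes $B_i\subset U$ with the following property. For each point
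$z$, the indices $i$ with $z\subset B_i$ can be given labels
$\lambda(i,z)\in\F_q^a$ so that, for every label, the sets shown at $z$ by
the planes with that label partition the set of colours.
\end{lemma}
\begin{proof}
Take an unknown $x_B$ for each coloured plane $B$, and an unknown
$p_{z,\mathcal{P}}$ for each point $z$ and each partition $\mathcal{P}$ of
the colours into $(q+1)$-sets. Consider the equations
\begin{equation}\label{eq:colour}
\sum_{B\text{ shows }I\text{ at }z}x_B
=\sum_{\mathcal{P}\ni I}p_{z,\mathcal{P}},\qquad
\sum_{\mathcal{P}}p_{z,\mathcal{P}}=1,
\end{equation}
for all $z$ and all $(q+1)$-sets $I$. A nonnegative solution over $R$,
multiplied by a common denominator $q^a$, proves the lemma. By symmetry
there is a strictly positive real solution with $x$ and $p$ constant. By
Lemma~\ref{lma:round} we need only find some solution over $R$.

As $[3]$ divides $m/(q+1)$, Lemma~\ref{lma:points} gives an $R$-combination
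of planes covering each point $m/(q+1)$ times. Colour these planes
arbitrarily, and let $f_c$ be the resulting weighted set of lines of colour
$c$. Then $\sum_cf_c$ has all degrees equal to $m$. The difference of two
colourings of a plane that disagree only on a line $Z$ moves weight on $Z$
from one colour to another. By such moves we make $f_c$ a line spread for
all colours but one. The last $f_c$ then has all degrees equal to $1$ as
well. This defines $x$.

At each point $z$, the left side of \eqref{eq:colour} is now a weighting of
$(q+1)$-sets that covers every colour once. We show that it is an
$R$-combination of partitions; the coefficients then add up to $1$
automatically. Work in the free $R$-module on the $(q+1)$-sets, modulo
differences of partitions, and write $\mathbf{e}_I$ for the class of $I$.
For distinct colours $c,c'$, the element
\[
d(c,c')=\mathbf{e}_{J\cup\{c\}}-\mathbf{e}_{J\cup\{c'\}}
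\]
does not depend on the $q$-set $J$ avoiding $c$ and $c'$. For two disjoint
sets $J$ this follows by swapping $c$ and $c'$ in a partition, and in
general we pass through a third set. Put $d(c,c)=0$. Then
$d(c,c')+d(c',c'')=d(c,c'')$. For a fixed colour $c_0$ it follows that
$\mathbf{e}_I-\sum_{c\in I}d(c,c_0)$ is independent of $I$. Hence any two
weightings that cover every colour once have the same class. A partition is
one such weighting, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:planes}
Let $k=3$ and let $s$ be sufficiently large in terms of $q$. Then
$\hole(u,s)$ holds if and only if $(u,s)$ is feasible and $u\neq2$.
\end{theorem}
\begin{proof}
Suppose that $\hole(2,s)$ holds. Every plane of the decomposition meets the
hole in exactly one point. Counting the lines disjoint from the hole shows
that there are $q^{2s-2}$ planes. Counting the lines that meet it in a point
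shows that there are $q^{s-1}[s]$. This forces $s=1$.

For the converse it suffices to prove that $4$ and $6$ are good.
Corollary~\ref{cor:good} then settles $u\in\{4,6,8\}$, and all other
feasible $u$ follow from \eqref{eq:trans} by adding multiples of $6$.

So let $u=\dim U\in\{4,6\}$, and take $a$, $B_i$ and $\lambda$ from
Lemma~\ref{lma:colour}. Let $A$ be the length of the list. Fix a large
$n\equiv3\pmod6$, so that $(u,n)$ is feasible, and put $F=\F_{q^n}$. Apply
Lemma~\ref{lma:generic} to $U$, and identify $U$ with $\alpha(U)\subset F$.
Choose $c_i\in F$ with
\[
\pi\bigl(c_i\gamma(z)/z\bigr)=\lambda(i,\F_qz)
\qquad\text{for all }0\neq z\in B_i.
\]
There are $q^{n-O(1)}$ choices for each $c_i$, so we can take them distinct.
In $X=U\times F$ consider the planes
\[
G_{i,t}=\{(z,c_i\gamma(z)+tz);\ z\in B_i\},\qquad t\in F,
\]
coloured like $B_i$. They form a $T$-invariant set $\mathcal{G}$ with at
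most $A$ members through each point. Planes with the same $i$ are disjoint.
Planes with different $i$ share no line, because their lines over $Z$ have
the distinct values $\omega_Z=c_i(\alpha\wedge\gamma)_Z$. The set $\Lambda$
of lines contained neither in $F$ nor in a member of $\mathcal{G}$ is
therefore divisible. By Theorem~\ref{thm:frac}(ii) it is fractionally
decomposable.

Call $G_{i,t}$ \emph{active} if $\pi(t)=0$. Let $(z,\eta)\in X$ with
$z\neq0$. For each $i$ with $z\in B_i$, this vector lies in exactly one
$G_{i,t}$, and that plane is active if and only if
$\lambda(i,\F_qz)=\pi(\eta/z)$. By Lemma~\ref{lma:colour}, the active planes
through any point of $X$ outside $F$ thus show every colour exactly once at
that point.

Now let $y$ be large with $m\mid[y]$, and put $V=X\oplus Y$ and
$S=F\oplus Y$. Take the union of
\begin{itemize}
\item a decomposition of $\Lambda^{(y)}$ from Theorem~\ref{thm:lift};
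\item a lifted Gabidulin code in $G\oplus Y$ for each inactive
$G\in\mathcal{G}$;
\item the code of Theorem~\ref{thm:trade} in $G\oplus Y$ for each active
$G\in\mathcal{G}$.
\end{itemize}
Let $L$ be a line of $V$ not contained in $S$. If $L$ is disjoint from $Y$,
its projection is a line of $X$ not contained in $F$. This line belongs
either to $\Lambda$ or to exactly one member of $\mathcal{G}$, so $L$ is
covered once. Otherwise $L$ meets $Y$ in a point $P$ and projects to a point
outside $F$. Exactly one active plane shows the colour of $P$ there, so
again $L$ is covered once. No line of $S$ is covered. Hence $\hole(u,n+y)$
holds for infinitely many $y$.
\end{proof}

\begin{proof}[Proof of Part~\eqref{main:3} of the Main Theorem]
Both $s$ and $v$ are odd, and the count at the start of the last proof
excludes $v=s+2$ for all $s\geq3$. Let $v\geq s+4$. If $s$ is large enough
for Theorem~\ref{thm:planes}, place the given system in the hole. The
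remaining values of $s$ are bounded, and Part~\eqref{main:k} applies to them
once $v$ is large.
\end{proof}

\section{Conclusion}\label{sec:conc}

Three questions are left open by our arguments.

\begin{problem}
\emph{Lower the threshold in Theorem~\ref{thm:planes}.} The pair
$(u,s)=(4,3)$ is feasible, and $\hole(4,3)$ is equivalent to the existence
of a $q$-analogue of the Fano plane. A more realistic target is the range
$s\geq13$ for $q=2$. Together with~\cite{BEOVW} it would give an
$\steiner_2(2,3,v)$ for every admissible $v\geq19$.
\end{problem}

\begin{problem}
\emph{Find the least codimension of a large hole for $k>3$.} A count like
the one in Theorem~\ref{thm:planes} excludes codimension $k-1$, while
Theorem~\ref{thm:frac} applies from $2(k-1)$ on. What is missing is an
analogue of Theorem~\ref{thm:trade}; compare \cite[Problem~4]{AHL}.
\end{problem}

\begin{problem}
\emph{Extend the Main Theorem to systems $\steiner_q(t,k,v)$ with $t\geq3$.}
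Identity \eqref{eq:fill} depends on the fact that a line meeting $Y$
projects to at most a point. For larger $t$, a $t$-subspace meeting $Y$ need
not project into a single member of $\Pi$.
\end{problem}

\end{document}
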